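\documentclass[aps,prd,tightenlines,preprint,nofootinbib,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}

\title{Sharp bounds on the broken $\mu-\tau$ symmetry for neutrinos in matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matter preserves an exact $\mu-\tau$ symmetry of neutrino mixing. We determine what is left of the symmetry when it is broken by any amount. For every energy, baseline and density profile, the $\mu-\tau$ and T asymmetries of $\nu_e$ transitions, normalized to the $\nu_e$ disappearance probability, lie in an ellipse fixed by one rephasing invariant angle. The same angle gives the best possible bounds in all nine channels. For symmetric profiles we prove that the ellipse and unitarity are the only restrictions, even if neutrinos and antineutrinos of several energies are combined. For constant density we find the exact range of the probabilities involving $\nu_e$, and uniform error bounds for the $\mu-\tau$ symmetric formulas.
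\end{abstract}

\maketitle

\section{Introduction}

Oscillation experiments have fixed the sizes of the two mass splittings, and the electron row of the mixing matrix $V$, to a few percent. The other two rows are less certain. They are often described by the $\mu-\tau$ symmetry $|V_{\mu i}|=|V_{\tau i}|$, which requires $\theta_{23}=\pi/4$ and a Dirac phase $\delta=\pm\pi/2$. The present best fit \cite{fit} is near this point for the inverted ordering, and well away from it for the normal ordering. Any use of the symmetry therefore calls for control over its breaking.

The question is most delicate in matter \cite{msw}, where resonances can enhance small parameters. Harrison and Scott \cite{HS} showed that the exact symmetry survives in any density profile (see also Refs.~\cite{XZ,review}). Chiu and Kuo \cite{CK} argued, with rephasing invariant variables, that the approximate symmetry survives as well, and so reduced the probabilities at constant density to short formulas. Their proof covers the exact symmetry, while the broken case was checked numerically for one set of parameters. The breaking has since been followed by approximate and numerical methods \cite{CK18,XZZ,Val}. Among exact results, we have the probabilities at constant density \cite{KTY}, their dependence on $\theta_{23}$ and $\delta$ in any profile \cite{YKT,BPS}, and the complete set of matter invariants \cite{HSinv,WZ}. These are all identities. To our knowledge, the range which the probabilities cover as the medium varies has not been determined.

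In this work we determine that range, with no expansion in any parameter. Let $P_{\alpha\beta}=P(\nu_\alpha\to\nu_\beta)$, and let $\cos\omega=|\sin2\theta_{23}\sin\delta|$ be the modulus of Toshev's invariant \cite{Toshev}. We will show that every profile which is symmetric about its midpoint gives
\begin{equation}\label{main}
\frac{(P_{\tau\tau}-P_{\mu\mu})^2}{\sin^2\omega}+\frac{(P_{e\mu}-P_{\mu e})^2}{\cos^2\omega}\leq(1-P_{ee})^2 .
\end{equation}
Conversely, everything allowed by Eq.~(\ref{main}) and unitarity is produced by such a profile. For general profiles we obtain, channel by channel, the largest possible $\mu-\tau$ breaking, T violation, and error of the symmetric approximation. For constant density, the setting of Ref.~\cite{CK}, we prove the stability of the approximate symmetry with explicit constants and find the smaller region to which the probabilities are then confined.

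\section{The rephasing invariant measure of the breaking}

We consider three flavors with standard interactions and no absorption. The evolution is governed by $i\,d\psi/dx=M\psi/2E$, with
\begin{equation}
M(A)=M_0+A\,\Pi_e=V\,\mbox{diag}(D_1,D_2,D_3)\,V^\dagger .
\end{equation}
Here $\Pi_e=|e\rangle\langle e|$ and $A=2\sqrt2G_FN_eE$. For antineutrinos, $M_0\to M_0^*$ and $A\to-A$. We write $\Delta_{ij}=D_i-D_j$ and
\begin{equation}
X_i=|V_{ei}|^2,\qquad Z_i=|V_{\mu i}|^2-|V_{\tau i}|^2 .
\end{equation}
In agreement with the data, we assume that in vacuum all $X_i\neq0$, and that the $D_i$ are distinct and not equally spaced.

The variables of Refs.~\cite{KL,CK} are defined, for $\det V=1$, as the real parts of $V_{ei}V_{\mu j}V_{\tau k}$. They are called $(x_1,x_2,x_3)$ for $ijk=123,231,312$ and $(y_1,y_2,y_3)$ for $ijk=132,213,321$. One has $X_i=x_i-y_i$, and the Jarlskog invariant \cite{Jar} obeys $J^2=x_1x_2x_3-y_1y_2y_3$. The sums $\Omega_i=x_i+y_i$ are the cofactors of the electron row of $[|V_{\alpha i}|^2]$, and for cyclic $(i,j,k)$
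\begin{equation}\label{OZ}
Z_i=\Omega_k-\Omega_j,\qquad 2\Omega_i=(1-X_k)Z_j-(1-X_j)Z_k .
\end{equation}
The symmetry is thus the condition $\Omega_i=0$.

It is well known that $M$ can be made real by an $A$-independent change of basis in the $\mu\tau$ plane \cite{KP,YKT}. We use the eigenvectors $|a\rangle,|b\rangle$ of the $\mu\tau$ block of $M$, whose eigenvalues $k_a\leq k_b$ were considered in Ref.~\cite{KTY}. With a suitable choice of their phases,
\begin{equation}\label{real}
M=\begin{pmatrix}(M_0)_{ee}+A&g_a&g_b\\ g_a&k_a&0\\ g_b&0&k_b\end{pmatrix},\qquad g_a,g_b\geq0 .
\end{equation}
From now on, transposition and complex conjugation refer to this ``real basis''. We define
\begin{equation}
K=k_b-k_a,\qquad g=\sqrt{g_a^2+g_b^2},\qquad r=g/K .
\end{equation}
Evaluating the determinant of the three vectors $|e\rangle$, $M|e\rangle$, $M^2|e\rangle$ in the real basis and in the mass basis gives the known invariant \cite{KTY,WZ}
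\begin{equation}\label{kry}
Kg_ag_b=\sqrt{X_1X_2X_3}\,|\Delta_{12}\Delta_{23}\Delta_{31}| .
\end{equation}
Hence $K,g_a,g_b>0$, and no $X_i$ or $\Delta_{ij}$ vanishes at any $A$.

In the $(a,b)$ plane the flavor states are described by a unit vector $\mathbf z$,
\begin{equation}\label{z}
|\mu\rangle\langle\mu|=\tfrac12(1+\mathbf z\cdot\boldsymbol\sigma),\qquad
|\tau\rangle\langle\tau|=\tfrac12(1-\mathbf z\cdot\boldsymbol\sigma).
\end{equation}
This vector is rephasing invariant and independent of $A$. Complex conjugation turns it into $\tilde{\mathbf z}=(z_1,-z_2,z_3)$. Antineutrinos are described by Eqs.~(\ref{real}) and (\ref{z}) with $A\to-A$ and $\mathbf z\to\tilde{\mathbf z}$. The $\mu\tau$ block of $M$ equals $-K\sigma_3/2$ up to a multiple of unity, so that
\begin{equation}\label{z23}
M_{\tau\tau}-M_{\mu\mu}=Kz_3,\qquad
\mbox{Im}(M_{e\mu}M_{\mu\tau}M_{\tau e})=-\tfrac12Kg_ag_b\,z_2 .
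\end{equation}
The modulus of the last quantity is also $|J\Delta_{12}\Delta_{23}\Delta_{31}|$ \cite{Jar}. Using Eq.~(\ref{kry}), we may therefore define $\omega\in[0,\pi/2]$ by
\begin{equation}\label{cos}
\cos\omega=|z_2|=\frac{2|J|}{\sqrt{X_1X_2X_3}}=|\sin2\theta_{23}\sin\delta| .
\end{equation}
Inserting $x_i=(\Omega_i+X_i)/2$ and $y_i=(\Omega_i-X_i)/2$ in $J^2$, one finds
\begin{equation}\label{sin}
\sin^2\omega=z_1^2+z_3^2=-\sum_{i<j}\frac{\Omega_i\Omega_j}{X_iX_j}.
\end{equation}
Note that the ratios $\Omega_i/X_i$ enter here. The numerical example of Ref.~\cite{CK} has $|\Omega_i|=0.02$, but $X_3\simeq0.03$, and so $\sin\omega\simeq1/4$.

\section{Mixing in matter and the broken $\mu-\tau$ symmetry}

Let $(v_e,v_a,v_b)$ be the real unit eigenvector of Eq.~(\ref{real}) with eigenvalue $D_i$. Then $v_e^2=X_i$ and
\begin{equation}\label{ev}
(D_i-k_a)v_a=g_av_e,\qquad (D_i-k_b)v_b=g_bv_e .
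\end{equation}
With $(v_a,v_b)=\sqrt{1-X_i}\,(\cos\chi,\sin\chi)$, Eq.~(\ref{z}) gives
\begin{equation}\label{Zsol}
Z_i=(1-X_i)(z_1\sin2\chi+z_3\cos2\chi),\qquad
\tan\chi=\frac{g_b(D_i-k_a)}{g_a(D_i-k_b)} .
\end{equation}
Every real $D\neq k_a,k_b$ is an eigenvalue for some $A$, namely $A=D-(M_0)_{ee}-g_a^2/(D-k_a)-g_b^2/(D-k_b)$. As $A$ and $i$ vary, $\tan\chi$ thus takes all real values except $0$ and $g_b/g_a$. It follows that
\begin{equation}\label{rel}
\sup_{A\in\mathbb R,\;i}\;
\frac{\bigl||V_{\mu i}|^2-|V_{\tau i}|^2\bigr|}{|V_{\mu i}|^2+|V_{\tau i}|^2}=\sin\omega .
\end{equation}
By Eqs.~(\ref{sin}) and (\ref{rel}), the symmetry is exact if and only if $\omega=0$. This is the case treated in Refs.~\cite{HS,XZ,CK}.

The absolute size of $Z_i$ is restricted further. Multiplying the two relations in Eq.~(\ref{ev}) by $v_b$ and $v_a$ and subtracting, we get $Kv_av_b=v_e(g_av_b-g_bv_a)$. The Cauchy--Schwarz inequality then gives $|v_av_b|\leq r\sqrt{X_i(1-X_i)}$. Hence, for all $A$,
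\begin{equation}\label{abs}
|Z_i|\leq|z_3|(1-X_i)+2r|z_1|\sqrt{X_i(1-X_i)}
\leq Z_*\equiv\tfrac12\Bigl(|z_3|+\sqrt{z_3^2+4r^2z_1^2}\Bigr).
\end{equation}
In the last step, a quadratic form in $(\sqrt{1-X_i},\sqrt{X_i})$ was bounded by its largest eigenvalue. Eq.~(\ref{OZ}) gives $|\Omega_i|\leq Z_*$ as well.

For the observed spectrum, $r\simeq\tan\theta_{13}$ and $|z_3|\simeq|\cos2\theta_{23}|$ (see Sec.~\ref{app}). Eq.~(\ref{abs}) therefore proves that the $\Omega_i$ stay small through both resonances, for either ordering and for any value of $\delta$.

\section{The probability functions in an arbitrary profile}\label{prob}

Let $S$ be the evolution matrix of a piecewise continuous profile, so that $P_{\alpha\beta}=|\langle\beta|S|\alpha\rangle|^2$. A superscript $R$ will denote the same profile traversed backwards. In the real basis $S$ is a limit of ordered products of symmetric matrices, which yields the known reversal identity $S^R=S^\tp$ \cite{AHLO,YKT,BPS}. We write
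\begin{equation}\label{psi}
S|e\rangle=\psi_e|e\rangle+\sqrt p\,|w\rangle,\qquad p=1-P_{ee},\qquad
\mathbf n=\langle w|\boldsymbol\sigma|w\rangle ,
\end{equation}
where $w=(w_a,w_b)$ is a unit vector in the $\mu\tau$ plane, and $|\mathbf n|=1$. For $\alpha=\mu,\tau$ we have $P_{e\alpha}=p|\langle\alpha|w\rangle|^2$ and $P^R_{\alpha e}=p|\langle\alpha^*|w\rangle|^2$. By Eq.~(\ref{z}),
\begin{align}
P_{e\mu}&=\tfrac12(p+\B+\T),& P_{e\tau}&=\tfrac12(p-\B-\T),\nonumber\\
P^R_{\mu e}&=\tfrac12(p+\B-\T),& P^R_{\tau e}&=\tfrac12(p-\B+\T),\label{four}
\end{align}
where the $\mu-\tau$ asymmetry $\B$ and the T asymmetry $\T$ are
\begin{equation}\label{BT}
\B=P_{e\mu}-P^R_{\tau e}=p\,(z_1n_1+z_3n_3),\qquad
\T=P_{e\mu}-P^R_{\mu e}=p\,z_2n_2 .
\end{equation}
These are the scalar products of $p\,\mathbf n$ with two orthogonal vectors, of lengths $\sin\omega$ and $\cos\omega$. Thus, for every energy and profile,
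\begin{equation}\label{ell}
\frac{\B^2}{\sin^2\omega}+\frac{\T^2}{\cos^2\omega}\leq p^2 .
\end{equation}
If a denominator vanishes, it is understood that the numerator vanishes and the term is omitted. For a symmetric profile $P^R=P$, and unitarity gives $P_{\tau\tau}-P_{\mu\mu}=P_{\mu e}-P_{e\tau}=\B$. This proves Eq.~(\ref{main}). The ellipse differs from those of the bi-probability plots \cite{MNP}, in which the medium is fixed and $\delta$ varies. Here $\delta$ is fixed and the medium varies.

To treat all channels together we use the angle $\angle(f,f')=\arccos|\langle f|f'\rangle|$ between unit vectors. It is unitarily invariant and obeys the triangle inequality. Suppose that $\mu$ and $\tau$ are replaced by states $\mu'$ and $\tau'$ at an angle $\epsilon$ from them, while $e'=e$. Let $q=0,1,2$ count the entries of the pair $(\alpha,\beta)$ which differ from $e$. Then $\angle(\beta,S\alpha)$ and $\angle(\beta',S\alpha')$ differ by at most $q\epsilon$. Since $|\cos^2t-\cos^2t'|=|\sin(t+t')\sin(t-t')|$, we obtain
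\begin{equation}\label{angle}
\Bigl|P_{\alpha\beta}-|\langle\beta'|S|\alpha'\rangle|^2\Bigr|\leq\sin\min(q\epsilon,\pi/2).
\end{equation}

Three choices of the primed states are of interest. First, let a bar exchange the labels $\mu$ and $\tau$, and take $\alpha'=\bar\alpha^*$. The second probability in Eq.~(\ref{angle}) is then $P^R_{\bar\beta\bar\alpha}$. Second, $\alpha'=\alpha^*$ gives the time-reversed probability $P^R_{\beta\alpha}$. Third, we may replace $\mathbf z$ by $(0,\pm1,0)$, with the sign of $z_2$ (either sign if $z_2=0$). This defines the exactly symmetric model with the same $D_i$, $X_i$ and sign of $J$. We call its probabilities $P^0_{\alpha\beta}$. At constant density they are the formulas of Refs.~\cite{HS,CK}, with $x_i=-y_i=X_i/2$. In each case $\epsilon$ is half the angle between the Bloch vectors of $\mu$ and $\mu'$. The results are collected in Table~\ref{tab1}.

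\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline
 & difference & Bloch vector of $\mu'$ & $\epsilon$ & maximum modulus\\ \hline
$\mu-\tau$ breaking & $P_{\alpha\beta}-P^R_{\bar\beta\bar\alpha}$ & $-\tilde{\mathbf z}$ & $\omega$ & $\sin\min(q\omega,\frac\pi2)$\\
T violation & $P_{\alpha\beta}-P^R_{\beta\alpha}$ & $\tilde{\mathbf z}$ & $\frac\pi2-\omega$ & $\sin\min(q(\frac\pi2-\omega),\frac\pi2)$\\
error of $P^0$ & $P_{\alpha\beta}-P^0_{\alpha\beta}$ & $(0,\pm1,0)$ & $\omega/2$ & $\sin(q\omega/2)$\\
\hline
\end{tabular}
\caption{Maxima over all density profiles, at any fixed energy. Here $q=0$ for $ee$, $q=1$ for $e\mu$, $e\tau$, $\mu e$, $\tau e$, and $q=2$ for the other four channels.}\label{tab1}
\end{table}

Equality in Eq.~(\ref{angle}) holds for some unitary $S$. Indeed, a unitary matrix can carry the rays $\alpha,\alpha'$ to any two rays with the same angle between them. If $q\epsilon\leq\pi/2$, place $\beta,\beta',S\alpha',S\alpha$ in this order on a real great circle, with $\angle(\beta',S\alpha')=t=\pi/4-q\epsilon/2$. The difference is then $\cos^2t-\cos^2(t+q\epsilon)=\sin q\epsilon$.

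Otherwise $q=2$ and $\epsilon>\pi/4$. Write $\beta'=\beta\cos\epsilon+f\sin\epsilon$, with a unit vector $f\perp\beta$. Choose a unit vector $f'\perp\beta$ with $\langle f|f'\rangle=-\cot^2\epsilon$, and set $S\alpha=\beta$ and $S\alpha'=\beta\cos\epsilon+f'\sin\epsilon$. The two probabilities are then $1$ and $0$.

We show next that every unitary $S$ is produced, up to a phase, by some profile. The entries of Table~\ref{tab1} are therefore attained.

\section{The attainable probabilities}\label{conv}

Layered media are known to enhance three-flavor conversion parametrically \cite{ML}. To find everything that they can do, we borrow a method from the simultaneous control of several quantum systems \cite{TRLR}. It rests on the following theorem \cite{JS}. If $Y_1$ and $Y_2$ generate the Lie algebra of a compact connected Lie group, then every element of the group is a finite product of factors $e^{\ell Y_1}$ and $e^{\ell Y_2}$, with all $\ell\geq0$.

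Fix two different densities and a finite list of distinct beams, each consisting of neutrinos or antineutrinos of energy $E_j$. A layer of length $\ell$ and potential $u=\sqrt2G_FN_e$ acts on a neutrino beam by
\begin{equation}\label{layer}
\exp[-i\ell(\lambda_jM_0+u\,\Pi_e)],\qquad \lambda_j=1/2E_j .
\end{equation}
For an antineutrino beam, the complex conjugate of the evolution matrix has this form with $\lambda_j=-1/2E_j$. The $\lambda_j$ are distinct and nonzero. Overall phases are irrelevant, so we drop all traces. The two kinds of layers then generate a subalgebra $\mathcal L$ of $su(3)\oplus\dots\oplus su(3)$, with one summand for each beam. It is equally generated by the lists $(i\lambda_jM_0)_j$ and $(i\Pi_e)_j$. We claim that $\mathcal L$ is the whole sum.

Consider first a single beam. Omitting factors of $i$, the algebra contains
\begin{equation}
G=[\Pi_e,[\Pi_e,M_0]]=g_a(|e\rangle\langle a|+|a\rangle\langle e|)+g_b(|e\rangle\langle b|+|b\rangle\langle e|).
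\end{equation}
Up to multiples of unity and of $\Pi_e$, the difference $M_0-G$ equals $K|b\rangle\langle b|$. The algebra thus contains the projectors on $a$ and $b$. Their single and double commutators with $G$ give the four off-diagonal generators in the $ea$ and $eb$ planes, because $g_ag_b\neq0$. Commutators of these give the two in the $ab$ plane. Hence $\mathcal L$ projects onto each summand.

For several beams we use Goursat's standard argument. Let $I_j$ be the kernel of the $j$th projection, which is an ideal of codimension eight in $\mathcal L$. Suppose that $I_j=I_k$ for some $j\neq k$. Then an automorphism of $su(3)$ maps the $j$th component of each element to its $k$th component. It fixes $\Pi_e$ and sends $\lambda_jM_0$ to $\lambda_kM_0$. On traceless Hermitian matrices, every automorphism has the form $Y\to UYU^\dagger$ or $Y\to-UY^\tp U^\dagger$, with $U$ unitary. The second form cannot fix a matrix with eigenvalues $(\frac23,-\frac13,-\frac13)$. The first requires $\lambda_jM_0$ and $\lambda_kM_0$ to have the same spectrum. The trace of the square then gives $\lambda_k=-\lambda_j$. The traceless $M_0$ must therefore have equally spaced eigenvalues, which we have excluded.

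The ideals are thus distinct. For $k\neq j$, the $j$th projection of $I_k$ is a nonzero ideal of the simple algebra $su(3)$, and so is all of it. Now form nested commutators with one element from each $I_k$, $k\neq j$. They vanish in every component but the $j$th. Their $j$th components span $su(3)$, since $[su(3),su(3)]=su(3)$. This proves the claim.

By the theorem quoted above, \emph{a single profile, made of finitely many layers of the two densities, gives each beam any prescribed unitary evolution matrix up to a phase.} In particular, for one direction of travel through a general medium, even the exact symmetry puts no restriction on the probabilities.

We now turn to symmetric profiles. A profile with evolution matrix $U$, followed by its mirror image, gives $S=U^\tp U$. Every symmetric unitary matrix has this form. Its real and imaginary parts are commuting real symmetric matrices, so it equals $Oe^{i\Theta}O^\tp$ with $O$ real orthogonal and $\Theta$ diagonal, and we may take $U=Oe^{i\Theta/2}O^\tp$. It remains to find which probabilities arise from symmetric unitary matrices.

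Suppose that $P_{\alpha\beta}=|\langle\beta|S|\alpha\rangle|^2$ for some unitary $S$, not necessarily symmetric, and that Eq.~(\ref{main}) holds. Let $p>0$. By Eq.~(\ref{main}) there is a unit vector $\mathbf n$ which satisfies Eq.~(\ref{BT}) with $P^R=P$. Let $w$ be a state with this Bloch vector. Since $(p,\B,\T)$ and unitarity fix the four probabilities in Eq.~(\ref{four}), we have
\begin{equation}
|\langle\alpha|S|e\rangle|=\sqrt p\,|\langle\alpha|w\rangle|,\qquad
|\langle e|S|\alpha\rangle|=\sqrt p\,|\langle w^*|\alpha\rangle|\qquad(\alpha=\mu,\tau).
\end{equation}
By rephasing the $\mu,\tau$ rows and, independently, the $\mu,\tau$ columns of $S$, we can make these relations hold without the moduli. This does not change $P$. In the real basis $S$ then has the first row and column of
\begin{equation}\label{block}
S=\begin{pmatrix}\psi_e&\sqrt p\,w^\tp\\ \sqrt p\,w\;\;&-\psi_e^*\,ww^\tp+e^{i\gamma}w_\perp w_\perp^\tp\end{pmatrix},
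\qquad w_\perp=(-w_b^*,w_a^*).
\end{equation}
Unitarity forces the lower block $C$ to be as shown. The orthogonality of the first row to the others gives $Cw^*=-\psi_e^*w$. Also, $Sw_\perp^*$ is a unit vector orthogonal to both $|e\rangle$ and $S|e\rangle$, so that $Cw_\perp^*=e^{i\gamma}w_\perp$ for some phase $\gamma$. The matrix in Eq.~(\ref{block}) is symmetric, as required.

If $p=0$, then $P$ is fixed by $P_{\mu\tau}=\sin^2t$. It is reproduced by the symmetric block $\exp(it\,\mathbf m\cdot\boldsymbol\sigma)$, where $\mathbf m=(m_1,0,m_3)$ is a unit vector orthogonal to $\mathbf z$.

We have thus proved the following. \emph{Probability matrices assigned to finitely many distinct beams are produced by a common symmetric profile if and only if each consists of the squared moduli of a unitary matrix and obeys Eq.~(\ref{main}). Any two densities suffice to build the profile.}

No relation between different energies, or between neutrinos and antineutrinos, can therefore hold in all symmetric media. If the medium and its length are unknown, $\omega$ is the only function of the vacuum parameters which such measurements can constrain. The profiles used in the proof may be very long and need not resemble the Earth. We now show how knowledge of the medium narrows the range.

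\section{Matter of constant density}\label{const}

At constant density $S$ has the eigenvectors $|i\rangle$ of $M$, with eigenvalues $e^{-i\phi_i}$, where $\phi_i=D_iL/2E$. Let us first regard the $\phi_i$ as free. A unit vector $\psi$ then equals $S|e\rangle$ for some phases if and only if $|\langle i|\psi\rangle|^2=X_i$ for all $i$. The $D_i$ being distinct, this is equivalent to
\begin{equation}\label{mom}
\langle\psi|M|\psi\rangle=\langle e|M|e\rangle,\qquad
\langle\psi|M^2|\psi\rangle=\langle e|M^2|e\rangle .
\end{equation}
Write $\psi=\psi_e|e\rangle+\sqrt p\,|w\rangle$ with $p>0$. The first condition reads $Ap=\langle\psi|M_0|\psi\rangle-(M_0)_{ee}$, and merely fixes $A$.

For the second condition, let $M_\parallel$ be the $2\times2$ block of $M$ in the plane of $e$ and $w$. Any vector $f$ in this plane obeys $\langle f|M^2|f\rangle=\langle f|M_\parallel^2|f\rangle+|\langle w_\perp|M|f\rangle|^2$. By the Cayley--Hamilton theorem, $M_\parallel^2$ is a linear combination of $M_\parallel$ and unity. Given the first condition, the second therefore reduces to
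\begin{equation}\label{circle}
|\psi_e\xi+\sqrt p\,\eta|=|\xi| ,
\end{equation}
where
\begin{equation}\label{xieta}
\xi=\langle w_\perp|M|e\rangle=g_bw_a-g_aw_b,\qquad
\eta=\langle w_\perp|M|w\rangle=Kw_aw_b .
\end{equation}
These two numbers are independent of $A$ and cannot vanish together.

Put $s=|\psi_e|=\sqrt{P_{ee}}$. Eq.~(\ref{circle}) can be solved for the phase of $\psi_e$ exactly when the lengths $s|\xi|$, $\sqrt p\,|\eta|$ and $|\xi|$ form a triangle, that is, when
\begin{equation}\label{tri}
(1-s)|\xi|\leq\sqrt p\,|\eta|\leq(1+s)|\xi| .
\end{equation}
Squaring and using $p=1-s^2$, we get $\bigl||\xi|^2-|\eta|^2\bigr|\leq s(|\xi|^2+|\eta|^2)$. Thus \emph{a pair $(p,\mathbf n)$ with $p>0$ occurs for some real $A$ and some phases if and only if}
\begin{equation}\label{env}
p\leq\frac{4|\xi|^2|\eta|^2}{(|\xi|^2+|\eta|^2)^2},
\end{equation}
where, in terms of $\mathbf n$,
\begin{equation}
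|\xi|^2=\tfrac12\bigl[g^2+(g_b^2-g_a^2)n_3-2g_ag_bn_1\bigr],\qquad
|\eta|^2=\tfrac14K^2(1-n_3^2).
\end{equation}
Together with Eqs.~(\ref{four}) and (\ref{BT}), this gives the joint range of the five probabilities involving $\nu_e$. No cubic equation has to be solved.

The physical points are dense in this range. To see this, order the levels by size. The ratio $\Delta_{21}/\Delta_{31}$ is analytic in $A$, and it is not constant, since it tends to $0$ and $1$ for $A\to+\infty$ and $A\to-\infty$. It is therefore irrational for all but countably many $A$. For these values the phase differences come arbitrarily close to any given ones as $L$ varies. Negative $A$ is supplied by antineutrinos, for which the change in the sign of $z_2$ is compensated by $\phi_i\to-\phi_i$, that is, by $n_2\to-n_2$.

The right side of Eq.~(\ref{env}) vanishes for only three directions $\mathbf n$. The ratios $(\B/p,\T/p)$ thus fill the ellipse densely, and its axes cannot be reduced even at constant density. What constant density does forbid is a large $p$ in most directions. From Eq.~(\ref{tri}) and $|\xi|\leq g$,
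\begin{equation}\label{trans}
p\sqrt{n_1^2+n_2^2}=\frac{2p|\eta|}{K}\leq2(1+s)\,r\sqrt p\leq\frac{3\sqrt3}{2}\,r ,
\end{equation}
the last maximum being reached at $s=1/2$. Hence, for all $A$, $L$ and $E$,
\begin{align}
|\B|&\leq|z_3|\,p+2|z_1|(1+s)\,r\sqrt p\leq|z_3|+\tfrac{3\sqrt3}{2}\,r|z_1| ,\label{Bc}\\
|\T|&\leq2\cos\omega\,(1+s)\,r\sqrt p\leq\tfrac{3\sqrt3}{2}\,r\cos\omega .\label{Tc}
\end{align}
The number $3\sqrt3/2$ in Eq.~(\ref{Bc}) cannot be lowered. For $z_3=0$ and $g_ag_b=\sqrt3\,rg^2$, the choice $w=(g_b,-g_a)/g$, $p=3/4$ satisfies Eq.~(\ref{env}) and gives equality.

Eq.~(\ref{Tc}) holds for arbitrary phases. The standard expression $|\T|=16|J\sin\Phi_{21}\sin\Phi_{31}\sin\Phi_{32}|$, with $\Phi_{ij}=(\phi_i-\phi_j)/2$, has the maximum $6\sqrt3\,|J|$. As a by-product, at every density,
\begin{equation}\label{Jb}
|J|\leq\tfrac14\,r\cos\omega .
\end{equation}
This exact bound complements the accurate approximations to $J$ in Refs.~\cite{DP,WZ19}.

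Finally, we can give the error of each symmetric formula of Ref.~\cite{CK}. The $\nu_\mu$ and $\nu_\tau$ survival amplitudes are $\frac12\sum_i(1-X_i\pm Z_i)e^{-i\phi_i}$. Adding their squared moduli, we find
\begin{equation}\label{Q}
P_{\mu\mu}+P_{\tau\tau}=2P^0_{\mu\mu}+2Q,\qquad
Q=\tfrac14\Bigl|\sum_iZ_ie^{-i\phi_i}\Bigr|^2\leq Z_*^2 .
\end{equation}
Here we used $\sum_iZ_i=0$, which implies $\sum_i|Z_i|=2\max_i|Z_i|$. With $P_{\tau\tau}-P_{\mu\mu}=\B$, Eq.~(\ref{four}) and unitarity, one obtains Table~\ref{tab2}. Every entry is bounded uniformly in $A$, $L$ and $E$, and the error in the $\mu\tau$ channel is of second order in the breaking.

\begin{table}[t]
\centering
\begin{tabular}{lcccccc}
\hline
channel & $\;ee\;$ & $\;e\mu,\ \mu e\;$ & $\;e\tau,\ \tau e\;$ & $\mu\mu$ & $\tau\tau$ & $\;\mu\tau,\ \tau\mu\;$\\ \hline
exact minus symmetric & $0$ & $\B/2$ & $-\B/2$ & $\;Q-\B/2\;$ & $\;Q+\B/2\;$ & $-Q$\\
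\hline
\end{tabular}
\caption{The T-even part of $P_{\alpha\beta}-P^0_{\alpha\beta}$ at constant density. This is the entire error if the true $J$ is kept in the T-odd term. The quantity $\B$ is bounded by Eqs.~(\ref{ell}) and (\ref{Bc}), and $Q$ by Eq.~(\ref{Q}).}\label{tab2}
\end{table}

\section{Applications to terrestrial baselines}\label{app}

A terrestrial path is often nearly symmetric, but its density is not constant. Eqs.~(\ref{Bc}) and (\ref{Tc}) are stable under such variations. Consider a symmetric profile of $N$ layers, with $S=S_N\cdots S_1$ and total variation $\Lambda=\sum_{j<N}|A_{j+1}-A_j|$. Since $S_j$ commutes with $M(A_j)$,
\begin{equation}
M(A_N)S-SM(A_1)=\sum_{j<N}(A_{j+1}-A_j)\,S_N\cdots S_{j+1}\,\Pi_e\,S_j\cdots S_1 .
\end{equation}
The $ab$ element of the left side is $-\sqrt p\,\xi-KS_{ab}$, while that of the right side has modulus at most $\Lambda$. Thus $|S_{ab}|\leq r\sqrt p+\Lambda/K$. On the other hand, Eq.~(\ref{block}) gives $|S_{ab}|\geq(1-s)|w_aw_b|$. Therefore
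\begin{equation}
p\sqrt{n_1^2+n_2^2}=2(1-s^2)|w_aw_b|\leq2(1+s)\bigl(r\sqrt p+\Lambda/K\bigr).
\end{equation}
The first inequalities in Eqs.~(\ref{Bc}) and (\ref{Tc}) then hold with $r\sqrt p\to r\sqrt p+\Lambda/K$. By a limit, the same is true for any symmetric profile of bounded variation. The correction involves neither the length of the path nor its mean density. For a total density variation $\Delta\rho$, one has $\Lambda/K\simeq[\Delta\rho/(\mbox{g/cm}^3)](E/\mbox{GeV})/32$.

To evaluate the bounds we pass to the standard parametrization, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$. Let $\Delta_{ee}=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}$, and define
\begin{equation}
h_1=c_{13}^2\Delta_{ee}-\Delta m^2_{21}\cos2\theta_{12},\qquad
h_2=s_{13}\Delta m^2_{21}\sin2\theta_{12}.
\end{equation}
Writing out $M_0$ and using Eq.~(\ref{z23}), we have
\begin{gather}
K^2=h_1^2+h_2^2,\qquad
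g^2=c_{13}^2\bigl[s_{13}^2\Delta_{ee}^2+s_{12}^2c_{12}^2(\Delta m^2_{21})^2\bigr],\nonumber\\
Kz_3=h_1\cos2\theta_{23}+h_2\sin2\theta_{23}\cos\delta .
\end{gather}
Table~\ref{tab3} follows by direct substitution of the NuFIT 6.1 best fits \cite{fit}, as tabulated in Ref.~\cite{Val}. Experimental uncertainties are not included. It is seen that the symmetric formula for $P_{\mu\tau}$, with the true $J$, is correct to better than $0.03$ at every constant density, although $\omega$ is large for the normal ordering. As a check, Ref.~\cite{Val} finds numerically the resonant values $|J|=0.0196$ and $0.0361$ for the two orderings. Both lie about $4\%$ below the bound in Eq.~(\ref{Jb}).

\begin{table}[t]
\centering
\begin{tabular}{lcccccccc}
\hline
 & $\;\sin\omega\;$ & $r$ & $|z_1|$ & $|z_3|$ & $\;|Z_i|\leq\;$ & $\;|\B|\leq\;$ & $\;Q\leq\;$ & $\;|J|\leq\;$\\ \hline
normal & $0.849$ & $\;0.154\;$ & $\;0.847\;$ & $\;0.056\;$ & $0.162$ & $0.396$ & $0.027$ & $0.0204$\\
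inverted & $0.122$ & $0.151$ & $0.069$ & $0.100$ & $0.102$ & $0.122$ & $0.011$ & $0.0375$\\
\hline
\end{tabular}
\caption{The invariants, and the bounds valid at all constant densities. For $|\B|$ the smaller of the bounds from Eqs.~(\ref{ell}) and (\ref{Bc}) is given. The inputs are $s_{12}^2=0.3088$ and $\Delta m^2_{21}=7.537\times10^{-5}$~eV$^2$. For the normal ordering, $(s_{13}^2,s_{23}^2,\delta)=(0.02248,0.470,212^\circ)$ and $\Delta m^2_{31}=2.511\times10^{-3}$~eV$^2$. For the inverted ordering, $(s_{13}^2,s_{23}^2,\delta)=(0.02262,0.550,274^\circ)$ and $\Delta m^2_{32}=-2.483\times10^{-3}$~eV$^2$.}\label{tab3}
\end{table}

The ellipse may also be read as a measurement of $\omega$. Put $Y_+=P_{e\mu}P^R_{\tau e}$ and $Y_-=P_{e\tau}P^R_{\mu e}$. By Eq.~(\ref{four}), $2(Y_++Y_-)=p^2+\T^2-\B^2$ and $Y_+-Y_-=p\T$. With $t=p^2\cos^2\omega$, Eq.~(\ref{ell}) gives $t^2-2(Y_++Y_-)t+(Y_+-Y_-)^2\leq0$. Hence
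\begin{equation}\label{meas}
\bigl|\sqrt{Y_+}-\sqrt{Y_-}\bigr|\leq(1-P_{ee})\,|\sin2\theta_{23}\sin\delta|\leq\sqrt{Y_+}+\sqrt{Y_-}\,.
\end{equation}
For a symmetric path, the three numbers $P_{ee}$, $P_{e\mu}$ and $P_{\mu e}$ thus bound $|\sin2\theta_{23}\sin\delta|$ from both sides. No knowledge of the density, the masses, their ordering, $\theta_{12}$ or $\theta_{13}$ is needed. By Sec.~\ref{conv}, the interval cannot be narrowed at that energy without information on the medium. Eq.~(\ref{ell}) defines a convex cone in $(p,\B,\T)$, so the result also holds for probabilities averaged with a common weight over energies or paths. Such a test requires a $\nu_e$ beam as well as a $\nu_\mu$ beam.

A further application concerns T violation in $\nu_\mu$ disappearance, which occurs in asymmetric media and was recently studied for two-layer profiles in Ref.~\cite{BPS}. The second line of Table~\ref{tab1} gives its maximum over all profiles. It equals $\sin2\omega$ for $\omega\geq\pi/4$, which is about $0.90$ for the normal ordering above, and it equals unity for $\omega\leq\pi/4$.

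\section{Conclusions}

The $\mu-\tau$ symmetry simplifies neutrino oscillations in matter, but it holds at best approximately. We have replaced its preservation in the exact limit by statements valid for any amount of breaking. The rephasing invariant angle $\omega$ fixes the largest relative asymmetry of the mixing matrix over all densities, and the largest deviation of each probability over all profiles. For symmetric profiles, Eq.~(\ref{main}) and unitarity describe the attainable probabilities completely, for any finite set of neutrino and antineutrino energies.

At constant density a second invariant, $r\simeq\tan\theta_{13}$, gives further protection. It explains why the $\Omega_i$ stay small even when $\omega$ is large. The exact range of the $\nu_e$ probabilities is then given by Eq.~(\ref{env}), and the symmetric formulas can be used at any baseline with the errors listed in Table~\ref{tab2}. All of these results rely on a matter potential which does not distinguish $\nu_\mu$ from $\nu_\tau$. We have not considered sterile neutrinos or nonstandard interactions.

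\end{document}
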